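\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Aone}{\mathbb{A}^1}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[Connecting Fano threefolds and birational manifolds]{Connecting Fano threefolds and birational manifolds by conical K\"ahler-Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

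\begin{abstract}
Datar, Guo, Song and Wang joined any two toric manifolds of equal dimension by a Gromov-Hausdorff continuous path of conical K\"ahler-Einstein metrics. They asked whether birational Fano manifolds can be joined likewise through log Fano varieties. We prove that any two smooth Fano threefolds, birational or not, can be joined in this way. The same holds for all log del Pezzo surfaces and, in every dimension $n$, for Fano complete intersections, Fano manifolds of index at least $n-2$, and log Fano varieties with an effective action of an $(n-2)$-dimensional torus. If the Einstein constant is allowed to change sign, any two birational projective manifolds can be joined.
\end{abstract}

\maketitle

{\footnotesize \tableofcontents}

\section{Introduction}

Cone singularities make the K\"ahler-Einstein equation flexible. A manifold has at most one smooth K\"ahler-Einstein metric in a given class, up to automorphisms, but the solutions of
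\begin{equation}\label{KE}
\Ric(\omega)=\lambda\omega+[\Delta]
\end{equation}
move with the divisor $\Delta$ and its coefficients. Donaldson \cite{Do} proposed the cone angle as a continuity parameter, and this led to the solution of the Yau-Tian-Donaldson conjecture \cite{CDS,Ti}.

Datar, Guo, Song and Wang used this flexibility to change the manifold itself. By \cite[Theorem 1.3]{DGSW}, any two toric conical K\"ahler-Einstein manifolds of equal dimension lie on a Gromov-Hausdorff continuous path of such manifolds. They asked whether two birational Fano manifolds are always joined by a path of Fano varieties with conical K\"ahler-Einstein metrics, and they related this to the connectedness of the space of K\"ahler-Einstein log Fano varieties. Their estimates come from the real Monge-Amp\`ere equation and need the full torus symmetry.

Several continuity results are known without symmetry. Li-Wang-Xu \cite{LWX} and Spotti-Sun-Yao \cite{SSY} prove Gromov-Hausdorff continuity along $\QQ$-Gorenstein smoothings with a pluri-anticanonical boundary. Pan-Trusiani \cite{PT} control the K\"ahler-Einstein potentials in families of singular Fano varieties. Rong-Zhang \cite{RZ} treat flops and extremal transitions of Calabi-Yau manifolds. Recently Guo-Song-Sturm \cite{GSS} showed that singular K\"ahler metrics with a Ricci lower bound on klt varieties are RCD spaces, and Fu-Song \cite{FS} extended this to twisted metrics on pairs. We rely on the theorem of \cite{GSS}. On the algebraic side, Kasprzyk-Katzarkov-Przyjalkowski-Sakovics \cite{KKPS} link the Fano threefolds with very ample anticanonical class by projections between their toric degenerations. As far as we know, the question of \cite{DGSW} has remained open in dimension three.

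We work over $\CC$, and $n\geq 2$ in all metric statements.

\begin{definition}
A conical K\"ahler-Einstein space is a triple $(X,\Delta,\omega)$ as follows. The variety $X$ is normal and projective, $\Delta$ is an effective $\RR$-divisor, and $(X,\Delta)$ is klt. The current $\omega$ is positive, has bounded potentials, lies in the class of an ample $\RR$-divisor, and solves \eqref{KE} in the sense of \eqref{MA} below. The associated metric space is the completion of $X^\circ=X_{reg}\setminus \mathrm{Supp}\,\Delta$.

A path is a family $(X_t,\Delta_t,\omega_t)$, $t\in[0,1]$, of such spaces of one fixed dimension, which is continuous in the Gromov-Hausdorff topology and has continuous volume. A space is positive if $\lambda>0$, and a path is positive if all its members are.
\end{definition}

If $X$ is smooth and $\Delta$ has simple normal crossings (snc), then $\omega$ has cone singularities in the usual sense, with angles in $(0,2\pi)$ \cite{GP}. Every projective manifold carries such a metric. The toric metrics of \cite{DGSW} are positive examples. Our first result removes the toric hypothesis entirely, at the price of the sign of $\lambda$.

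\begin{theorem}\label{thm1}
Let $(X_0,\Delta_0,\omega_0)$ and $(X_1,\Delta_1,\omega_1)$ be conical K\"ahler-Einstein spaces such that $X_0$ and $X_1$ are smooth and birational. Then they are joined by a path in which every $X_t$ is smooth and birational to $X_0$. If $\Delta_0$ and $\Delta_1$ are snc, then $\Delta_t$ is snc for all but finitely many $t$.
\end{theorem}

Keeping $\lambda>0$ restricts the varieties that can occur. A pair $(X,\Delta)$ is \emph{log Fano} if it is klt, $\Delta\geq0$ and $-(K_X+\Delta)$ is ample. In that case $X$ is said to be of \emph{Fano type}.

\begin{definition}
Let $\approx$ be the equivalence relation on varieties of Fano type generated by the following two moves.
\begin{enumerate}
\item[(B)] $X\approx Y$ if there is a birational morphism $X\to Y$.
\item[(D)] Let $\cX\to C$ be a flat projective family of normal varieties over a smooth connected curve. Let $\Delta\geq 0$ be a $\QQ$-divisor containing no fibre, such that $-(K_\cX+\Delta)$ is $\QQ$-Cartier and relatively ample and every fibre $(X_c,\Delta_c)$ is klt. Then $X_c\approx X_{c'}$ for all $c,c'\in C$.
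\end{enumerate}
\end{definition}

\begin{theorem}\label{thm2}
Every variety of Fano type underlies a positive conical K\"ahler-Einstein space. Two positive spaces $(X_0,\Delta_0,\omega_0)$ and $(X_1,\Delta_1,\omega_1)$ with $X_0\approx X_1$ are joined by a positive path.
\end{theorem}

Neither smoothability nor finiteness of the automorphism groups is assumed. To apply Theorem \ref{thm2} we consider the following condition on a variety $X$ of Fano type:
\begin{equation}\tag{$*$}
\text{there is an effective $\QQ$-divisor $B\sim_\QQ -K_X$ such that $(X,B)$ is not lc.}
\end{equation}
For a klt Fano variety this says that Tian's invariant satisfies $\alpha(X)<1$. We show in Section 4 that $(*)$ implies $X\approx E\times\PP^1$ for some $E$ of Fano type. This permits an induction on the dimension, and leads to our main theorem.

\begin{theorem}\label{thm3}
Let $(X_0,\Delta_0,\omega_0)$ and $(X_1,\Delta_1,\omega_1)$ be positive conical K\"ahler-Einstein spaces of dimension $n$. Suppose that each of $X_0$ and $X_1$ is of one of the following kinds:
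\begin{enumerate}
\item a surface;
\item a threefold satisfying $(*)$;
\item a variety with an effective action of a torus of dimension at least $n-2$;
\item a complete intersection in projective space;
\item a smooth Fano threefold;
\item a Fano manifold of index at least $n-2$.
\end{enumerate}
Then the two spaces are joined by a positive path. In particular, each is joined to $\PP^n$ with the Fubini-Study metric.
\end{theorem}

Thus the question of \cite{DGSW} has an affirmative answer in dimensions two and three, and birationality is not needed there. As in the toric theorem, the intermediate varieties are log Fano. For example, a smooth quartic threefold, which is irrational, is joined to $\PP^3$. Case (1) says that the whole space of K\"ahler-Einstein log del Pezzo pairs is path connected. Case (3) contains all toric varieties, and neither the boundary nor the metric has to be invariant.

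For arbitrary birational Fano manifolds of dimension at least four we obtain only Theorem \ref{thm1}, where $\lambda$ may become negative. We also make no claim about smoothness in $t$, which \cite{DGSW} obtain piecewise for their toric paths.

\section{Preliminaries}

\subsection{Basics of varieties of Fano type}

We follow the terminology of \cite{KM} and use these standard facts.

\begin{enumerate}
\item[(F1)] If $(X,\Delta)$ is klt, $\Delta\geq 0$ and $-(K_X+\Delta)$ is nef and big, then $X$ is of Fano type. The log Fano boundary may be taken rational. Fano type is preserved by birational contractions \cite[Section 2]{PS}.
\item[(F2)] Given finitely many exceptional divisors of log discrepancy at most $1$ over a klt pair, there is a projective birational morphism from a $\QQ$-factorial variety that extracts exactly these divisors. On a $\QQ$-factorial variety of Fano type over a base, the MMP for any effective divisor can be run, and it ends with that divisor semiample over the base \cite[Corollaries 1.4.3 and 1.3.2]{BCHM}.
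\item[(F3)] A pair $(Y,E+\Delta)$ is plt near the prime divisor $E$ if and only if $E$ is normal and $(E,\mathrm{Diff}_E\Delta)$ is klt; see \cite[Section 5.4]{KM}.
\end{enumerate}

\begin{lemma}\label{extract}
Let $X$ be of Fano type. Let $B\geq 0$ be a $\QQ$-divisor with $(X,B)$ lc and $-(K_X+B)$ nef. Let $Y$ be a normal projective variety birational to $X$. Suppose every prime divisor of $Y$ that is exceptional over $X$ has log discrepancy less than $1$ for $(X,B)$. Then $Y$ is of Fano type and $X\approx Y$. In particular this holds for any birational contraction $X\dashrightarrow Y$.
\end{lemma}

\begin{proof}
Let $(X,\Delta)$ be log Fano. For small $\ep>0$ the pair $(X,(1-\ep)B+\ep\Delta)$ is log Fano, and the divisors in question still have log discrepancy less than $1$. Extract them by $X'\to X$ as in (F2). The crepant pull-back of the boundary is effective, so $X'$ is of Fano type and $X'\approx X$.

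Now $X'\dashrightarrow Y$ is a birational contraction. Take a common resolution $p:W\to X'$, $q:W\to Y$ and an ample effective divisor $H$ on $Y$, and put $H'=p_*q^*H$. The divisor $p^*H'-q^*H$ is effective by the negativity lemma, and it is $q$-exceptional. Hence $Y$ is the ample model of $H'$, and the $H'$-MMP ends with a variety that has a birational morphism to $Y$. Each divisorial contraction is one move (B), and each flip is two.
\end{proof}

\begin{lemma}\label{basic}
\begin{enumerate}
\item If $X\approx Y$, then $X\times \PP^1\approx Y\times\PP^1$.
\item Every projective toric variety of dimension $n$ is equivalent to $\PP^n$.
\item Every surface of Fano type is equivalent to $\PP^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both moves are stable under products, which gives (1). Projective toric varieties are of Fano type, and any two of equal dimension are birationally dominated by a third, which gives (2). For (3), the crepant pull-back of a boundary to the minimal resolution is effective, so the minimal resolution is of Fano type. It is a smooth rational surface, so it has a birational morphism to $\PP^2$ or to a Hirzebruch surface. Now apply (2).
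\end{proof}

\subsection{Conical K\"ahler-Einstein metrics on klt pairs}

We put $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$ and $\Ric(\nu)=-dd^c\log\nu$ for a volume form $\nu$. Let $(X,\Delta)$ be klt with $\Delta\geq0$ and $-(K_X+\Delta)\equiv\lambda L$, where $L$ is an ample $\RR$-divisor. Fix a K\"ahler form $\theta\in c_1(L)$ and put $V=L^n$.

On a log resolution $g:W\to X$ write $K_W=g^*(K_X+\Delta)+\sum a_iE_i$ with $E_i=\{\sigma_i=0\}$ and $a_i>-1$. By the $\partial\bar\partial$-lemma there is a unique probability measure
$$\mu=\prod|\sigma_i|^{2a_i}\,dV,\qquad dV \text{ a smooth volume form on } W,$$
with $\Ric(\mu)=\lambda\theta$ on $X^\circ$. Equation \eqref{KE} means that $\omega=\theta+dd^c\varphi$, where $\varphi$ is bounded and $\theta$-psh and
\begin{equation}\label{MA}
(\theta+dd^c\varphi)^n=V\frac{e^{-\lambda\varphi}\mu}{\int_X e^{-\lambda\varphi}d\mu},\qquad \sup_X\varphi=0.
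\end{equation}

We call a $\theta$-psh function \emph{normalized} if its supremum is $0$. We say that $(\theta,\mu)$ satisfies $S(\alpha,A)$ if $\int e^{-\alpha u}d\mu\leq A$ for all normalized $u$. Let $\cE$ be the Monge-Amp\`ere energy, with $\cE(c)=c$ for constants $c$. For $\lambda>0$ the Ding functional on finite energy potentials is
$$\cD(u)=-\lambda \cE(u)-\log\int_X e^{-\lambda u}d\mu .$$

\begin{theorem}\label{known}
\begin{enumerate}
\item {\em \cite{EGZ,BBEGZ}} Solutions of \eqref{MA} are smooth K\"ahler metrics on $X^\circ$. If $\lambda\leq 0$, there is exactly one solution.
\item {\em \cite[Section 4]{BBEGZ}, \cite{DZ}} Let $\lambda>0$. If $\cD\geq-\delta \cE-C$ on normalized potentials for some $\delta>0$, then $\cD$ has a minimizer, and it solves \eqref{MA}.
\item {\em \cite{Bn}, \cite[Theorems 4.8 and 5.1]{BBEGZ}} Let $\lambda>0$. Every solution minimizes $\cD$, and the metrics of any two solutions differ by an automorphism of $(X,\Delta)$.
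\item {\em \cite[Proposition 1.4]{BBEGZ}} For all $q,C>0$, the integral $\int e^{-qu}d\mu$ is bounded on the set of normalized $u$ with $\cE(u)\geq -C$.
\item {\em \cite[Theorem A]{DGG}} Assume $S(\alpha,A)$. Let $\varphi$ be bounded and normalized with $(\theta+dd^c\varphi)^n=Vf\mu$ and $\|f\|_{L^p(\mu)}\leq M$, where $p>1$. Then $\|\varphi\|_\infty\leq C(n,p,\alpha,A,M)$.
\end{enumerate}
\end{theorem}

In \cite{BBEGZ} the boundary is written as a $\QQ$-divisor, but the proofs apply unchanged to real coefficients, and (3) is used for real cone angles in \cite{LWX,SSY}. Indeed, (3) comes from Berndtsson's theorem \cite[Appendix C]{BBEGZ} for $-K_W+\sum\lceil a_i\rceil E_i$. This is a line bundle for real $a_i$ too, and the vanishing needed there is the Kawamata-Viehweg theorem for $\RR$-divisors. Otherwise the $a_i$ enter only through the weights $(\lceil a_i\rceil-a_i)\log|\sigma_i|^2$.

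By (1) and (3), the data $(X,\Delta,L)$ determine the metric space up to isometry.

\begin{corollary}\label{small}
Assume $S(\alpha,A)$ and $-1\leq\lambda\leq\alpha/2$. Then \eqref{MA} has a solution, and $\|\varphi\|_\infty\leq C(n,\alpha,A)$.
\end{corollary}

\begin{proof}
Let $f=e^{-\lambda\varphi}/\int e^{-\lambda\varphi}d\mu$. If $\lambda>0$, then $\cD\geq-\lambda \cE-\log A$, so a solution exists. Moreover $f\leq e^{-\alpha\varphi/2}$, so $\|f\|^2_{L^2(\mu)}\leq A$. If $\lambda\leq0$, two applications of Jensen's inequality give
$$\int e^{-\lambda\varphi}d\mu\geq e^{\int\varphi\, d\mu}\geq A^{-1/\alpha},$$
so $f\leq A^{1/\alpha}$. In both cases Theorem \ref{known}(5) applies.
\end{proof}

\subsection{Comparison geometry for singular K\"ahler metrics}

Let $\omega$ be a closed positive current with bounded potentials on a normal projective variety $X$, and suppose $\omega$ is a K\"ahler form on a Zariski open set $U\subset X_{reg}$. The completion of $(U,\omega)$ does not depend on $U$, because removing a proper analytic subset of a manifold does not change the length metric.

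For any K\"ahler form $\theta'$ on $X$ there is a $\theta'$-psh function $\rho\leq0$ that is smooth on $U$ and has logarithmic poles along $X\setminus U$. We call it a \emph{barrier}. For $\rho_k=\max(\rho,-2k)$, integration by parts gives
$$\int d\rho_k\wedge d^c\rho_k\wedge\omega^{n-1}\leq 2k\int\theta'\wedge\omega^{n-1}.$$
Composing $\rho/k$ with a fixed cut-off function therefore gives $\chi_k\in C_c^\infty(U)$ with
\begin{equation}\label{cutoff}
0\leq\chi_k\leq1,\qquad \chi_k=1 \text{ on any given compact set for large }k,\qquad \int_U|\nabla\chi_k|^2\to0.
\end{equation}

Call $\omega$ \emph{good} if it dominates a K\"ahler form on $X$ and the completion of $(U,\omega)$, with the Riemannian measure of $U$, is a compact non-collapsed $\RCD(K,2n)$ space for some $K$. In that case \emph{any} lower bound of the Ricci curvature on $U$ can serve as $K$. This follows from Honda's criterion \cite[Corollary 3.10]{Ho}, see also \cite[Corollary 8]{Sz}. Given \eqref{cutoff}, it says that $\RCD(K,2n)$ is equivalent to the bound $K$ on the smooth part together with three conditions that do not involve $K$. These are the Sobolev-to-Lipschitz property, compactness of $W^{1,2}\subset L^2$, and Lipschitz continuity of eigenfunctions.

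We need only the following special case of the recent theory.

\begin{theorem}\label{rcd}
Let $X$ be a projective variety with klt singularities, $\theta$ a K\"ahler form, and $\Omega$ the measure defined by a smooth hermitian metric on $K_X$. Let $\omega=\theta+dd^c\varphi$ be the solution with bounded potential of $\omega^n=e^{\varphi}\Omega$.
\begin{enumerate}
\item {\em \cite[Theorem 1.2]{CCHSTT}, \cite[Theorem 1.1]{GSS}} The metric $\omega$ is good.
\item {\em \cite[Theorem 3.1]{GPSS}} Consider a sequence of data $(\theta_j,\Omega_j)$ on $X$. Suppose the $\theta_j$ are bounded with volumes bounded below, and the $\varphi_j$ are uniformly bounded. Suppose the $\Omega_j$ converge smoothly to a volume form on a Zariski open set, and have densities bounded in $L^p$, $p>1$, on a fixed resolution. Then the diameters are bounded.
\end{enumerate}
\end{theorem}

The next lemma plays the role that Gromov's lemma plays in \cite{DGSW}. The argument is that of \cite[Lemmas 2.2 and 3.1]{FS}.

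\begin{lemma}\label{GH}
Let $(U,g)$ be a connected Riemannian $m$-manifold of finite volume satisfying \eqref{cutoff}. Let $(U_i,g_i)$ be Riemannian manifolds whose completions $Z_i$, with the Riemannian measures, are non-collapsed $\RCD(K,m)$ spaces. Suppose that $\mathrm{Vol}(U_i)\to\mathrm{Vol}(U)$, and that there are open embeddings $\Phi_i$ of an exhaustion of $U$ into $U_i$ with $\Phi_i^*g_i\to g$ locally smoothly. Then the completion of $U$ is a non-collapsed $\RCD(K,m)$ space, and it is the pointed Gromov-Hausdorff limit of $(Z_i,\Phi_i(p))$ for any $p\in U$.
\end{lemma}

\begin{proof}
By \cite{DPG}, any subsequence has a further subsequence converging to a non-collapsed $\RCD(K,m)$ space $Z$, and $\mathcal H^m(Z)\leq \mathrm{Vol}(U)$. Suppose $B(x,4r)$ is relatively compact in $U$. Since $Z_i$ is a length space, $B(\Phi_i(x),3r)\subset\Phi_i(B(x,4r))$ for large $i$. So the $\Phi_i$ subconverge to an injective $1$-Lipschitz map $U\to Z$ that sends each such $B(x,r)$ isometrically onto a ball of $Z$. Thus $U$ is an open subset of $Z$. It has full measure, so it is dense.

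It remains to show that $d_U\leq d_Z$ on $U$. Let $h=\min(d_U(x,\cdot),R)$. The functions $\chi_kh$ are Lipschitz on $Z$ and converge to $h$ in $L^2$. They satisfy $|\nabla(\chi_kh)|\leq1+R|\nabla\chi_k|$. Hence $h\in W^{1,2}(Z)$ and $|\nabla h|\leq1$. By the Sobolev-to-Lipschitz property, $h$ is $1$-Lipschitz for $d_Z$. Now let $R\to\infty$.
\end{proof}

In the next statement $\cX\to C$ is a flat projective family of normal $n$-dimensional varieties over a smooth curve. The $X_i$ are fibres converging to a fibre $X_\infty$, and they may all be equal. We fix a Zariski open subset of the smooth locus of the family that meets $X_\infty$, and let $U_i$ and $U$ be its traces on $X_i$ and $X_\infty$. Local convergence is understood in holomorphic product charts.

\begin{proposition}\label{compact}
Let $\eta$ be a positive multiple of the pull-back of the Fubini-Study form by a morphism $\cX\to\PP^N$ that immerses $U$. Let $\theta_i\geq\eta$ be smooth closed forms on $\cX$, K\"ahler on $X_i$, that converge smoothly to $\theta_\infty$. Let $\omega_i=\theta_i+dd^c\varphi_i$ be good metrics on $X_i$, smooth on $U_i$, such that
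\begin{enumerate}
\item $\|\varphi_i\|_\infty\leq C$;
\item $\Ric(\omega_i)\geq-C(\omega_i+\eta)$ on $U_i$;
\item $\omega_i^n=e^{-\lambda_i\varphi_i}\nu_i$, where $\lambda_i\to\lambda$ and $\nu_i$ converges locally smoothly to a volume form $\nu$ on $U$.
\end{enumerate}
Then a subsequence of $\varphi_i$ converges locally smoothly on $U$ to a bounded $\theta_\infty$-psh function $\varphi$ on $X_\infty$. The current $\omega=\theta_\infty+dd^c\varphi$ satisfies $\omega^n=e^{-\lambda\varphi}\nu$ and $\omega\geq c\eta$ with $c>0$. Moreover, the conclusion of Lemma \ref{GH} holds for $(U_i,\omega_i)$ and $(U,\omega)$.
\end{proposition}

\begin{proof}
Put $v=\tr_{\omega_i}\eta$ and $\Box=\tr_{\omega_i}dd^c$. By (2) and the Chern-Lu inequality, $\Box\log v\geq-C_1-C_1v$ where $v>0$, with $C_1$ independent of $i$. Let $\rho_i$ be a $\theta_i$-psh barrier for $U_i$. For $0<\ep<1$ set
$$Q=\log v-(C_1+2)\varphi_i+\ep\rho_i .$$
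Since $\omega_i$ is good, $v$ is bounded for each fixed $i$. So $Q$ attains its maximum in $U_i$. At that point
$$0\geq\Box Q\geq -C_1-C_1v-(C_1+2)n+(C_1+1)\tr_{\omega_i}\theta_i\geq v-C_2.$$
Hence $Q$ is bounded above independently of $i$ and $\ep$. Letting $\ep\to0$ gives $\omega_i\geq c\eta$ with $c$ uniform.

Together with (1) and (3), this bounds $\omega_i$ from both sides near compact subsets of $U$. The Evans-Krylov and Schauder estimates give a locally smoothly convergent subsequence. The limit $\varphi$ is bounded, so it extends to a $\theta_\infty$-psh function on the normal variety $X_\infty$. Monge-Amp\`ere measures of bounded potentials do not charge analytic sets, so
$$\int_U\omega^n=\int_{X_\infty}\theta_\infty^n=\lim\int_{X_i}\theta_i^n=\lim\int_{U_i}\omega_i^n.$$
Finally $\Ric(\omega_i)\geq-C(1+c^{-1})\omega_i$, so the completions are $\RCD(K,2n)$ with one $K$. Thus Lemma \ref{GH} applies.
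\end{proof}

All the spaces are length spaces. So the pointed convergence is ordinary Gromov-Hausdorff convergence whenever the limit has finite diameter.

The following is a variant of \cite[Lemma 3.1]{FS} that allows $\lambda>0$ and does not require $K_X$ to be $\QQ$-Cartier. A similar truncation is used in \cite{GSS}.

\begin{proposition}\label{good}
The metric of every conical K\"ahler-Einstein space $(X,\Delta,\omega)$ is good.
\end{proposition}

\begin{proof}
After scaling we may assume $\lambda\geq-1$. Take a small $\QQ$-factorialization of $X$ and pass to the ample model of $-K$ over $X$. This gives a small morphism $X'\to X$ such that $X'$ is klt and $-K_{X'}$ is relatively ample. It is an isomorphism over $U=X^\circ$. We keep the name $\theta$ for the pull-back of $\theta$ to $X'$. By relative ampleness, some smooth metric on $K_{X'}$ defines a measure $\Omega$ with $\Ric(\Omega)\geq-C_0\theta$, where $C_0\geq2$.

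Define $\psi$ on $U$ by $\omega^n=e^{\varphi-\psi}\Omega$. It is bounded above because $\Delta\geq0$. On $U$ we have
$$\Ric(\Omega)+dd^c\psi=(1+\lambda)\omega-\theta\geq-\theta .$$
Let $\rho$ be a $\theta$-psh barrier on $X$, and let $\psi_j$ be the regularized maximum of $\psi+\rho/j$ and $-j$. It is constant near $X'\setminus U$, hence smooth on $X'$. It satisfies $\Ric(\Omega)+dd^c\psi_j\geq-C_0\theta$, and $\psi_j\to\psi$ locally smoothly on $U$. Since $\psi_j\geq\psi+\rho/j$, the measures $e^{-\psi_j}\Omega$ have densities bounded in some $L^p$, $p>1$, on a fixed resolution, for large $j$.

Fix a K\"ahler form $\theta'$ on $X'$, and let $\omega_j=\theta+\theta'/j+dd^c\varphi_j$ solve $\omega_j^n=e^{\varphi_j-\psi_j}\Omega$. By Theorem \ref{rcd} it is good, and $\Ric(\omega_j)\geq-\omega_j-C_0\theta$. The H\"ormander-Tian estimate on the resolution and H\"older's inequality give $S(\alpha,A)$ for the normalized measures, uniformly in $j$. The proof of Corollary \ref{small} then bounds the oscillation of $\varphi_j$, and integrating the equation bounds $\varphi_j$.

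Apply Proposition \ref{compact}, with $\eta$ coming from a projective embedding of $X$. The limit potential $\varphi_\infty$ solves $(\theta+dd^c\varphi_\infty)^n=e^{\varphi_\infty-\psi}\Omega$, so $\varphi_\infty=\varphi$ by the comparison principle. Hence $\omega\geq c\eta$, and the completion is a non-collapsed RCD space. It is compact by Theorem \ref{rcd}(2).
\end{proof}

\section{Families of conical K\"ahler-Einstein metrics}

This section proves Theorems \ref{thm1} and \ref{thm2}. By the previous section, continuity follows from a uniform bound on the potentials. Corollary \ref{small} supplies that bound when the Einstein constant is small or negative. So we first lower the Einstein constant by adding a divisor, and only then change the variety.

\subsection{Setting up the continuity method}

We use two kinds of families of data $(X_s,\Delta_s,\theta_s,\lambda_s)$ for equation \eqref{MA}. In both, the parameter $s$ ranges over a compact set, all boundaries are effective, and all pairs are klt.

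\begin{enumerate}
\item[(I)] The variety $X$ is fixed. The number $\lambda_s$ and the coefficients of $\Delta_s$ along finitely many fixed prime divisors are continuous in $s$. The form $\theta_s$ moves continuously on a segment $[\theta^0,\theta^1]$. Here $\theta^1$ is K\"ahler, and $\theta^0$ is the pull-back of a K\"ahler form by a birational morphism $f:X\to Y$, which may be the identity. When $\theta_s=\theta^0$ we require $K_X+\Delta_s=f^*(K_Y+f_*\Delta_s)$, and we regard the data as living on $Y$.

\item[(II)] The pairs $(X_s,\Delta_s)$ are the fibres, over a small closed disc in a smooth curve, of a flat projective family $(\cX,\Delta)$ with normal irreducible fibres. Here $\Delta$ is a $\QQ$-divisor containing no fibre, and $-(K_\cX+\Delta)\sim_\QQ\lambda L$ with $\lambda\in\QQ$ and $L$ a relatively ample $\QQ$-divisor. The forms $\theta_s$ are the restrictions of one multiple of a Fubini-Study form.
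\end{enumerate}

\begin{lemma}\label{skoda}
In both cases $(\theta_s,\mu_s)$ satisfies $S(\alpha,A)$ with $\alpha,A>0$ independent of $s$. Up to constant factors that are bounded above and below, $\mu_s$ depends continuously on $s$ in the locally smooth topology on a Zariski open set.
\end{lemma}

\begin{proof}
In case (I) take a common log resolution. There $\mu_s=\prod|\sigma_i|^{2a_i(s)}dV_s$, where $dV_s$ and $a_i(s)>-1$ are continuous in $s$. So the densities are bounded in some $L^p$ with $p>1$. All the $\theta_s$ lie below one K\"ahler form. The H\"ormander-Tian estimate and H\"older's inequality give the claim.

In case (II), \cite[Theorem 2.9]{DGG} and \cite[Corollary 4.8]{Ou} give uniform constants with
$$\int_{X_s}e^{-\alpha u}\theta_s^n\leq A$$
for all normalized $u$; see also \cite[Section 2]{PT}. A smooth metric on $K_\cX+\Delta$ with curvature $-\lambda\theta$ defines fibre measures $\tilde\mu_s$ proportional to $\mu_s$. They vary smoothly on the smooth locus of the family away from $\Delta$, so their masses are bounded below. It therefore suffices to bound $\tilde\mu_s/\theta_s^n$ in $L^p(\theta_s^n)$ for some $p>1$ and all $s$ near a given point, say $s=0$. The computation is of the kind made in \cite[Section 4]{DGG}.

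Work in an affine chart of $\cX$ with ambient coordinates $w$ and a generator $\sigma$ of $r(K_\cX+\Delta)$. For a suitable multi-index $I$ we have $(dw_I\wedge ds)^r=h\sigma$, where $h$ is regular and does not vanish identically on $X_0$. Then $\tilde\mu_s/\theta_s^n\leq C|h|^{-2/r}$ locally. So we must bound $\int|h|^{-2\ep}d\tilde\mu_s$ locally, for some $\ep>0$. For $s=0$ it is finite by the klt condition.

By (F3), the pair $(\cX,X_0+\Delta+\ep\,\mathrm{div}\,h)$ is plt near $X_0$ for small $\ep$. Take a polydisc in a log resolution, centred over $X_0$, with $s=\prod z_j^{m_j}$. Let $b_j$ be the log discrepancy of $\{z_j=0\}$. Then $b_j>0$, except that $b_j=0$ for the strict transform of $X_0$. Choose $l$ with $m_l>0$, taking the index of that strict transform if it meets the chart. For $s\neq 0$ the fibre projects at most $m_l$-to-one to the coordinates $(z_j)_{j\neq l}$. On it $|h|^{-2\ep}\tilde\mu_s$ is comparable to
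$$|z_l|^{2b_l}\prod_{j\neq l}|z_j|^{2b_j-2}\sqrt{-1}\,dz_j\wedge d\bar z_j .$$
The integral of this is bounded independently of $s$.
\end{proof}

\begin{proposition}\label{cont}
Suppose that, in a family of type (I) or (II), equation \eqref{MA} has solutions $\varphi_s$ with $\sup_s\|\varphi_s\|_\infty<\infty$. Then $(X_s,\omega_s)$ is continuous in $s$ in the Gromov-Hausdorff topology, and so is its volume.
\end{proposition}

\begin{proof}
The volume is an intersection number, so it is continuous. Let $s_i\to s$. In case (I), if $\theta_{s_i}=\theta^0$ along a subsequence, we treat that subsequence on $Y$. So we may assume that $\theta_{s_i}$ is K\"ahler.

The metrics $\omega_{s_i}$ are good by Proposition \ref{good}. Take $\eta$ from an embedding of $Y$ in case (I), and from the relative embedding in case (II). By Lemma \ref{skoda}, Proposition \ref{compact} applies after passing to a subsequence. The limit solves \eqref{MA} for the data at $s$. If $\theta_s=\theta^0$, the limit potential descends to $Y$, since $f$ has connected fibres.

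The limit space is compact by Proposition \ref{good}, and it is isometric to $(X_s,\omega_s)$ by Theorem \ref{known}(1) and (3). So every subsequence has a further subsequence converging to $(X_s,\omega_s)$.
\end{proof}

\subsection{Estimates and proofs of Theorems \ref{thm1} and \ref{thm2}}

Let $(X,\Delta)$ be klt and $L$ ample. An \emph{auxiliary divisor} is an $\RR$-divisor $D\sim_\RR L$ that is a positive combination of general very ample divisors with coefficients less than $1/2$. By Bertini's theorem $(X,\Delta+2D)$ is klt, and $\Delta+D$ is snc if $X$ is smooth and $\Delta$ is snc.

Interpolation in the cone angle is due to Berman \cite{Be}, Li-Sun \cite{LS} and Song-Wang \cite{SW}. We need an estimate that stays uniform up to the original angle, where automorphisms can destroy coercivity. The comparison below is in the spirit of Bando-Mabuchi \cite{BM}.

\begin{proposition}\label{angle}
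Let $(X,\Delta,\omega)$ be a conical K\"ahler-Einstein space with $\lambda=1$. Let $D$ be an auxiliary divisor for $L=-(K_X+\Delta)$. Then there is a path
$$(X,\Delta+(1-\beta)D,\omega_\beta),\qquad \beta\in[-1,1],$$
with $\omega_1=\omega$, such that $\omega_\beta\in c_1(L)$ has Einstein constant $\beta$.
\end{proposition}

\begin{proof}
This is a family of type (I) with $\theta$ fixed. Let $\psi$ be normalized with $\theta+dd^c\psi=[D]$. Then $\mu_\beta$ is proportional to $e^{-(1-\beta)\psi}\mu$, where $\mu=\mu_1$, and $e^{-2\psi}\in L^1(\mu)$. Take $\alpha,A$ from Lemma \ref{skoda} and put $\gamma=\min(\alpha/2,1/2)$. By Proposition \ref{cont} and Corollary \ref{small}, it suffices to find uniformly bounded solutions for $\gamma<\beta<1$.

Put $\ep=1-\beta$. Up to an additive constant, the Ding functional at $\beta$ is
$$\cD_\beta(u)=-\beta \cE(u)-\log\int e^{-\beta u-\ep\psi}d\mu .$$
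Let $\varphi_1$ be the potential of $\omega$. By Theorem \ref{known}(3), $m=\cD_1(\varphi_1)$ is the minimum of $\cD_1$.

\medskip
\noindent\textbf{Step 1.} By the Cauchy-Schwarz inequality, $\int e^{-\gamma u-\psi}d\mu\leq A'$ for all normalized $u$. Write
$$-\beta u-\ep\psi=(\beta-\ep\gamma)(-u)+\ep(-\gamma u-\psi)+\ep\gamma\cdot0 .$$
The three weights are positive and add up to $1$. H\"older's inequality gives
\begin{equation}\label{coercive}
\cD_\beta(u)\geq(\beta-\ep\gamma)\cD_1(u)-\ep\gamma \cE(u)-\ep\log A'.
\end{equation}
Since $\cD_1\geq m$, Theorem \ref{known}(2) gives a solution $\varphi_\beta$ that minimizes $\cD_\beta$.

\medskip
\noindent\textbf{Step 2.} Because $\psi\leq0$ and $\cE(\varphi_1)\leq0$, we have
$$\cD_\beta(\varphi_\beta)\leq\cD_\beta(\varphi_1)\leq m+\ep\|\varphi_1\|_\infty .$$
Combine this with \eqref{coercive} and divide by $\ep$. The result is
$$-\gamma \cE(\varphi_\beta)\leq(1+\gamma)m+\|\varphi_1\|_\infty+\log A',$$
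and the right side does not depend on $\beta$.

\medskip
\noindent\textbf{Step 3.} We have $\omega_\beta^n=Vf_\beta\mu$ with $f_\beta\leq e^{-\varphi_\beta-\psi}$. By Step 2 and Theorem \ref{known}(4),
$$\int f_\beta^{3/2}d\mu\leq\Big(\int e^{-6\varphi_\beta}d\mu\Big)^{1/4}\Big(\int e^{-2\psi}d\mu\Big)^{3/4}\leq C.$$
Theorem \ref{known}(5) now bounds $\varphi_\beta$ uniformly.
\end{proof}

Rescaling a metric is also a path, and we use this freely.

\begin{proof}[Proof of Theorem \ref{thm1}]
As in \cite{DGSW}, we reduce to a single blow-up by weak factorization. Apart from Proposition \ref{angle}, every family below has $-1\leq\lambda\leq0$. Each therefore gives a path, by Lemma \ref{skoda}, Corollary \ref{small} and Proposition \ref{cont}.

\medskip
\noindent\textbf{Step 1.} Every space $(X,\Delta,\omega)$ is joined to one on $X$ with $\lambda=-1$. If $\lambda<0$, rescale. If $\lambda>0$, rescale and use Proposition \ref{angle}. If $\lambda=0$, take an auxiliary divisor $D$ for the class of $\omega$, and use the boundaries $\Delta+sD$ with $\lambda_s=-s$ for $s\in[0,1]$.

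\medskip
\noindent\textbf{Step 2.} Let $\Delta$ and $\Delta'$ be klt boundaries on a manifold $X$ with $K_X+\Delta$ and $K_X+\Delta'$ ample. Let $\Delta''$ be one half of a general, sufficiently ample divisor. The segments $[\Delta,\Delta'']$ and $[\Delta'',\Delta']$ are families of type (I) with $\lambda=-1$. Hence all conical K\"ahler-Einstein spaces on $X$ are joined to one another. Steps 1 and 2 preserve the snc condition.

\medskip
\noindent\textbf{Step 3.} Let $f:X\to Y$ be the blow-up of a projective manifold along a smooth connected centre of codimension $r\geq2$, with exceptional divisor $E$. Choose a very ample $H$ on $Y$ such that $f^*H-E$ is very ample and $K_Y+(r-1)H$ is ample. Take general $H_1,\dots,H_r\in|f^*H-E|$ and put
$$B=\frac{r-1}{r}(H_1+\dots+H_r).$$
Then $(X,B)$ is snc and klt. Since $K_X=f^*K_Y+(r-1)E$, we have
$$K_X+B=f^*(K_Y+f_*B),$$
and $K_Y+f_*B$ is ample. So the segment $[B,\Delta'']$ is a family of type (I). It joins $(Y,f_*B)$ to a space on $X$, and all its other members are snc.

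The boundary $f_*B$ need not be snc. Move each $f_*H_i$ in a general pencil of $|H|$. This is a family of type (II) whose nearby members are snc. So an snc space on $X$ is joined to an snc space on $Y$, with one exceptional time.

\medskip
\noindent\textbf{Step 4.} By \cite[Theorem 0.1.1]{AKMW}, $X_0$ and $X_1$ are linked by finitely many blow-ups and blow-downs with smooth centres, through projective manifolds. Concatenate the paths of Steps 2 and 3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
\textbf{Step 1.} Let $f:X\to Y$ be a birational morphism, and let $(X,\Delta^1)$ and $(Y,\Delta_Y)$ be log Fano. Assume that the crepant pull-back $\Delta^0$ of $\Delta_Y$ is effective. Choose auxiliary divisors $D^1$ and $D_Y$ for the anti-log-canonical classes, and put $D^0=f^*D_Y$. Define $\Delta^s$, $D^s$ and $\theta_s\in c_1(-K_X-\Delta^s)$ by linear interpolation. Then
$$(X,\ \Delta^s+(1-\beta)D^s,\ \theta_s,\ \lambda=\beta),\qquad (s,\beta)\in[0,1]^2,$$
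is a family of type (I), because the klt condition is convex.

Lemma \ref{skoda} gives one pair $(\alpha,A)$ for the whole square. Fix any $\beta\in(0,1]$ with $\beta\leq\alpha/2$. By Corollary \ref{small} and Proposition \ref{cont}, there is a positive path from $(Y,\Delta_Y+(1-\beta)D_Y)$ to $(X,\Delta^1+(1-\beta)D^1)$.

\medskip
\noindent\textbf{Step 2.} Take $f$ to be the identity. Step 1 shows that every $X$ of Fano type underlies a positive space. Given two positive spaces on $X$, rescale them to $\lambda=1$. Then use Proposition \ref{angle} to lower both Einstein constants to the same small $\beta>0$, and apply Step 1. Hence all positive spaces on $X$ lie in one class $[X]$ for the relation of being joined by a positive path. It remains to show that $[X]$ is invariant under the two moves.

\medskip
\noindent\textbf{Step 3.} Let $f:X\to Y$ be a move (B), with $(X,\Delta^1)$ a log Fano $\QQ$-pair. Choose a small ample $\QQ$-divisor $H$ on $Y$ such that $-(K_X+\Delta^1)-f^*H$ is ample. Let $G$ be a general effective $\QQ$-divisor in this class, with small coefficients. Then $\Delta^0=\Delta^1+G$ is klt and $K_X+\Delta^0\sim_\QQ-f^*H$. So $(Y,f_*\Delta^0)$ is log Fano, with crepant pull-back $\Delta^0\geq0$. Step 1 gives $[X]=[Y]$.

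\medskip
\noindent\textbf{Step 4.} Let $(\cX,\Delta)\to C$ be a move (D), and fix $c_0\in C$. Over a neighbourhood of $c_0$, extend a rational auxiliary divisor on $X_{c_0}$ to an effective $D\sim_\QQ-(K_\cX+\Delta)$. By (F3), the fibres of $(\cX,\Delta+D)$ are klt near $c_0$. For each rational $\beta\in[0,1]$, the boundary $\Delta+(1-\beta)D$ gives a family of type (II) over a fixed disc, with $\lambda=\beta$ and a fixed form $\theta$.

Call the measures $\mu_{c,\beta}$. Let $\psi=\log|s_D|^2\leq0$ be a potential with $\theta+dd^c\psi=[D]$. Then
$$\mu_{c,\beta}=\frac{e^{\beta\psi}\mu_{c,0}}{\int e^{\beta\psi}d\mu_{c,0}}\leq\frac{\mu_{c,0}}{\int e^{\psi}d\mu_{c,0}}\leq C\mu_{c,0}.$$
So Lemma \ref{skoda} for $\beta=0$ gives $S(\alpha,A)$ uniformly in both $c$ and $\beta$. Fix a rational $\beta\in(0,1]$ with $\beta\leq\alpha/2$. Corollary \ref{small} and Proposition \ref{cont} give $[X_c]=[X_{c_0}]$ for $c$ in the disc. Since $C$ is connected, $[X_c]$ is constant.
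\end{proof}

\section{Connectedness of the space of positive conical K\"ahler-Einstein metrics}

By Theorem \ref{thm2}, Theorem \ref{thm3} follows once we show that $X\approx\PP^n$ for each $X$ of Fano type on its list.

\subsection{Reducing the dimension}

The first half of the next proof constructs a special degeneration in the sense of Li-Xu \cite{LX}. The relation between such degenerations and plt log Fano models is known; see \cite[Theorem 4.12]{Xu}, where it is attributed to Zhuang. We need in addition that the central fibre is equivalent to a product.

\begin{proposition}\label{plt}
Let $Y$ be $\QQ$-factorial and projective. Let $(Y,E+\Delta)$ be a plt $\QQ$-pair with $E$ prime, $\Delta\geq0$, $\lfloor\Delta\rfloor=0$ and $L=-(K_Y+E+\Delta)$ ample. Then $Y$ and $E$ are of Fano type, and $Y\approx E\times\PP^1$.
\end{proposition}

\begin{proof}
Lowering the coefficient of $E$ slightly shows that $Y$ is of Fano type. By (F3), the pair $(E,\Delta_E)$ with $\Delta_E=\mathrm{Diff}_E\Delta$ is log Fano.

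Let $\cY=Y\times\Aone$, with coordinate $t$ on $\Aone$. We use the same letters for divisors on $Y$ and their pull-backs to $\cY$. Put $Y_0=Y\times\{0\}$ and $\Gamma_0=E+\Delta+Y_0$. Let $F$ be the divisor obtained by blowing up $E\times\{0\}$ at its generic point.

\medskip
\noindent\textbf{Step 1.} \emph{There is a boundary whose only lc place is $F$.}
Pull back $K_\cY+\Gamma_0$ to the product of $\Aone$ with a log resolution of $(Y,E+\Delta)$. Only two components have coefficient one. So $(\cY,\Gamma_0)$ is lc, and its lc places are the valuations that are monomial in $E$ and $Y_0$.

Choose $k$ with $kE$ Cartier, and let $\mathfrak a=\mathcal O(-kE)+(t^k)$. Let $a(v)$ be the log discrepancy of a divisorial valuation $v$ for $(\cY,\Gamma_0)$. Its log discrepancy for $(\cY,\Gamma_0-k\ep(E+Y_0),\mathfrak a^{2\ep})$ is then
$$a(v)+k\ep\,|v(E)-v(t)| .$$
This is nonnegative and vanishes only for $F$.

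Choose $m$ such that $\mathfrak a\otimes\mathcal O(mL)$ is globally generated, and let $G$ be a general member of a generating linear system. For small rational $\ep>0$, the class $(1-2\ep m)L+k\ep E$ is ample on $Y$. Let $A$ be a general effective $\QQ$-divisor in it, with small coefficients. By Bertini's theorem,
$$\Gamma=\Gamma_0-k\ep(E+Y_0)+2\ep G+A$$
is an effective lc boundary whose only lc place is $F$. It satisfies $K_\cY+\Gamma\sim_\QQ0$.

\medskip
\noindent\textbf{Step 2.} \emph{$Y$ degenerates to a birational model of $F$.}
Take a convex combination of $\Gamma-A$ with the pull-back of a log Fano boundary of $Y$, giving the latter small weight. The resulting pair is log Fano over $\Aone$, and $F$ has log discrepancy less than $1$ for it. By (F2) we can extract $F$ and obtain a $\QQ$-factorial variety of Fano type over $\Aone$. Since $\cY$ is $\QQ$-factorial, nothing changes over $t\neq0$. The central fibre is $Y_0'+F$, where $Y_0'$ is the strict transform of $Y_0$.

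Run the $Y_0'$-MMP over $\Aone$, and call the result $\cX$. All contracted curves lie in $Y_0'$. So $F$ survives, and the fibres over $t\neq0$ remain equal to $Y$. If $Y_0'$ survived too, then $Y_0'\sim-F$ would be negative on a curve in $Y_0'$ that meets $F$ and is not contained in $F$. This contradicts nefness. So the central fibre $X_0$ is the transform of $F$.

The transform of $\Gamma$ is $X_0+\Gamma_\cX$ with $\Gamma_\cX\geq0$. The pair $(\cX,X_0+\Gamma_\cX)$ is crepant to $(\cY,\Gamma)$, so it is plt, and $X_0$ is normal. The divisor $\Gamma_\cX\sim_\QQ-K_\cX$ is big over $\Aone$. Write $\Gamma_\cX\sim_\QQ H+N$, with $H$ relatively ample and $N\geq0$. The fibres are irreducible and principal, so we may assume $N$ contains none of them.

For small rational $\delta>0$ put $B=(1-\delta)\Gamma_\cX+\delta N$. Then $(\cX,X_0+B)$ is plt and $-(K_\cX+B)\sim_\QQ\delta H$. After removing finitely many nonzero points of $\Aone$, all fibres of $(\cX,B)$ are klt. This is a move (D), so $Y\approx X_0$.

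\medskip
\noindent\textbf{Step 3.} \emph{$X_0\approx E\times\PP^1$.}
Let $z$ be a local equation of $E$ at its generic point, and let $u=z/t$. Then $\CC(X_0)=\CC(E)(u)$, which identifies $X_0$ birationally with $E\times\PP^1$. Let $P_1,\dots,P_l$ be the prime divisors of $X_0$ that are exceptional over $E\times\PP^1$. A divisorial valuation that is trivial on $\CC(E)$ is a divisor on $E\times\PP^1$. So the centre of each $P_i$ projects to a proper subvariety $Z_i\subset E$.

Take a general effective $A'\sim_\QQ L$ on $Y$ that contains neither $E$ nor any $Z_i$. For sufficiently divisible $r$, there is a rational $r$-canonical form $\Phi$ on $Y$ with divisor $-r(E+\Delta+A')$. Its residue $\Phi_E$ along $E$ has divisor $-r(\Delta_E+A'|_E)$.

The form $\Phi\wedge(dt/t)^r$ has a pole of order $r$ along $F$. Every other prime divisor of $\cX$ is a divisor of $\cY$, so the form has no zeros on $\cX$. The variety $\cX$ is smooth at the codimension one points of the normal Cartier divisor $X_0$. Hence the residue along $X_0$ has no zeros either. Since $dz/z=du/u+dt/t$, this residue is
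$$\pm\,\Phi_E\wedge(du/u)^r .$$
It follows that each $P_i$ has log discrepancy at most $1$ for the boundary
$$(\Delta_E+A'|_E)\times\PP^1+E\times\{0,\infty\}.$$
By the choice of $A'$, these log discrepancies do not change if we omit $A'|_E$.

Let $H_E$ be an effective Cartier divisor on $E$ containing all the $Z_i$. For small $\delta>0$, the boundary $(\Delta_E+\delta H_E)\times\PP^1+E\times\{0,\infty\}$ is lc and its anti-log-canonical class is nef. All the $P_i$ have log discrepancy less than $1$ for it. Lemma \ref{extract} gives $X_0\approx E\times\PP^1$.
\end{proof}

\begin{proposition}\label{reduce}
Let $X$ be of Fano type, of dimension $n\geq2$.
\begin{enumerate}
\item If $X$ satisfies $(*)$, then $X\approx E\times\PP^1$ for some $E$ of Fano type.
\item If a torus $T$ of dimension $d\geq1$ acts effectively on $X$, the same conclusion holds, and a torus of dimension $d-1$ acts effectively on $E$.
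\end{enumerate}
\end{proposition}

\begin{proof}
In case (1) let $T$ be trivial. By Lemma \ref{extract} we may replace $X$ by its anticanonical model, which is a klt Fano variety with an action of $T$. Condition $(*)$ is preserved, since $K_X+B\sim_\QQ0$ makes the two pairs crepant.

In case (2), $X$ is not K-stable. Hence $\alpha(X)\leq n/(n+1)$ by \cite{OS}, and $(*)$ holds. We may take $B$ to be $T$-invariant, because the closure of its orbit in a linear system contains a fixed point, and being non-lc is a closed condition.

Now replace $X$ by a small $\QQ$-factorialization, to which the connected group $T$ lifts. Then $-K_X$ is nef and big. So it is $\QQ$-linearly equivalent to the sum of an ample divisor and a $T$-invariant $N\geq0$, and $(X,\ep N)$ is log Fano for small $\ep>0$. Some rational convex combination $B_1$ of $B$ and $\ep N$ is lc and not klt. The divisor $L=-(K_X+B_1)$ is ample.

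We apply the usual tie-breaking argument. Let $g:W\to X$ be an equivariant log resolution of $(X,B_1)$. Let the $P_i$ be the exceptional divisors and the strict transforms of the components of $B_1$. Let $a_i>0$ be the log discrepancy of $P_i$ for $(X,0)$, and let $b_i$ be its coefficient in $g^*B_1$. Then $b_i\leq a_i$, with equality for some $i$.

Since $X$ is $\QQ$-factorial, there are rational $\delta_i>0$ with $g^*L-\sum\delta_iP_i$ ample. For small rational $\tau>0$ put
$$c=\min_i\frac{a_i-(1-\tau)b_i}{\delta_i}=O(\tau).$$
After perturbing the $\delta_i$, the minimum is attained by exactly one divisor $E=P_{i_0}$. Let $H\sim_\QQ g^*L-\sum\delta_iP_i$ be general with small coefficients, and set
$$B_2=(1-\tau)B_1+c\,g_*\Big(H+\sum\delta_iP_i\Big).$$
Then $(X,B_2)$ is lc, and its only lc place is $E$. The divisor $-(K_X+B_2)\sim_\QQ(1-c)L+\tau B_1$ is ample.

If $E$ is a divisor on $X$, apply Proposition \ref{plt} with $Y=X$. Otherwise extract $E$ alone by $h:Y\to X$, and write $K_Y+E+\Delta'=h^*(K_X+B_2)$. This pair is plt. Both varieties are $\QQ$-factorial, so $-E$ is $h$-ample, and hence so is $\Delta'\equiv_h-a_{i_0}E$. Therefore $-(K_Y+E+(1-\delta)\Delta')$ is ample for small $\delta>0$. Proposition \ref{plt} gives $X\approx Y\approx E\times\PP^1$.

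Finally, the valuation $E$ is $T$-invariant. So $T$ acts on $Y=\mathrm{Proj}_X\bigoplus_k h_*\mathcal O(-kE)$ and on $E$. The subgroup fixing $E$ pointwise acts faithfully on the normal line at a general point of $E$. Hence it has dimension at most one.
\end{proof}

\subsection{Proof of Theorem \ref{theorem-main}}\label{theorem-main-section}
\makeatletter
\begingroup\def\@currentlabel{1.3}\label{theorem-main}\endgroup
\makeatother

Let $X$ be of Fano type and of one of the six kinds. We show that $X\approx\PP^n$.

\medskip
\noindent\textbf{Cases (1), (2) and (3).} Case (1) is Lemma \ref{basic}(3). In cases (2) and (3) with $n\geq3$, Proposition \ref{reduce} gives $X\approx E\times\PP^1$. We have $E\approx\PP^{n-1}$, by case (1) or by induction on $n$. Lemma \ref{basic} then gives $X\approx\PP^{n-1}\times\PP^1\approx\PP^n$.

\medskip
\noindent\textbf{Case (4).} Let $X\subset\PP^N$ have degrees $d_1,\dots,d_k$. It is Gorenstein and klt, and $\sum d_i\leq N$ because $-K_X$ is big. The equations that define klt complete intersections form a Zariski open subset of a vector space. So any two such varieties of these degrees are related by a move (D) over an open subset of a line.

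It remains to exhibit one that is toric; compare \cite[Section 2.1]{ILP}. Choose disjoint sets $I_i\subset\{1,\dots,N\}$ with $|I_i|=d_i$, and let
$$Z=\Big\{x_0^{d_i}=\prod_{j\in I_i}x_j,\quad i=1,\dots,k\Big\}.$$
The part with $x_0\neq0$ is the product of a torus and an affine space, of dimension $n$. The part with $x_0=0$ is a union of linear spaces of dimension $n-1$, and the Jacobian has full rank at their general points. So $Z$ is an irreducible complete intersection that is regular in codimension one, hence normal. It is toric and Gorenstein, hence klt. Thus $X\approx Z\approx\PP^n$.

\medskip
\noindent\textbf{Case (5).} By (D), it suffices to treat one member of each deformation family. By case (2), it is enough to check $(*)$ for that member.

Suppose first that the Picard number is one; the families are listed in \cite[\S12.2]{IP}. If $-K_X\sim rH$ with $r\geq2$, then $|H|\neq\emptyset$ by Riemann-Roch, so $(*)$ holds. For index one there is one family for each degree $2,4,\dots,18,22$.
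\begin{itemize}
\item In degree $2$ take the smooth double solid $y^2=x_0^5x_1+x_1^6+x_2^6+x_3^6$. The anticanonical divisor $\{x_1=0\}$ has the singularity $y^2=x_2^6+x_3^6$. Its log canonical threshold is $5/6$, so $(*)$ holds.
\item The families of degrees $4$, $6$ and $8$ contain complete intersections, and case (4) applies.
\item The families of degree at least $10$ degenerate to Gorenstein toric Fano threefolds, by \cite[Theorem 3.1]{ILP} and its proof. Near a Gorenstein Fano fibre, the anticanonical class of the total space is Cartier and relatively ample. So this is a move (D), and Lemma \ref{basic}(2) applies.
\end{itemize}

Now let the Picard number be at least two. By (B) and induction on the Picard number, we may assume that $X$ is not the blow-up of a smooth Fano threefold along a smooth curve. By Mori-Mukai \cite[Theorems 1.6 and 1.7]{MM}, there are thirteen such families. Five of them are toric:
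$$\PP^1\times\PP^2,\quad V_7=\mathrm{Bl}_p\PP^3,\quad \PP_{\PP^2}(\mathcal O\oplus\mathcal O(2)),\quad(\PP^1)^3,\quad\PP_{\PP^1\times\PP^1}(\mathcal O\oplus\mathcal O(1,1)).$$
In five more, $|-K_X|$ has a member with a multiple component, so $(*)$ holds.
\begin{itemize}
\item The divisors of bidegrees $(1,1)$ and $(1,2)$ in $\PP^2\times\PP^2$ have $-K_X=\mathcal O(2,2)$ and $\mathcal O(2,1)$.
\item The double cover of $\PP^1\times\PP^2$ branched in bidegree $(2,2)$ has $-K_X=\mathcal O(1,2)$.
\item On the double cover of $V_7$ branched along an anticanonical divisor, $-K_X$ is the pull-back of $2(H-E)+E$. Here $H$ is the hyperplane class and $E$ is the exceptional divisor.
\item A member of $|2\xi+\mathcal O(2,3)|$ in $\PP_{\PP^1\times\PP^1}(\mathcal O\oplus\mathcal O(-1,-1)^{\oplus2})$ has $-K_X=\xi+\mathcal O(2,1)$. Here $\xi$ is the tautological class, which is effective.
\end{itemize}

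In each of the last three families we take a general member. We find $-K_X\sim S+M$, with $S$ a smooth surface and $M\geq0$, such that $(S,M|_S)$ is not lc. By adjunction $(X,S+M)$ is then not lc.
\begin{itemize}
\item For the double cover of $\PP^1\times\PP^2$ branched in bidegree $(2,4)$, let $S$ be a general fibre over $\PP^1$. For a divisor of bidegree $(2,2)$ in $\PP^2\times\PP^2$, let $S$ be the preimage of a general line in the first factor. In both cases the second projection makes $S$ a double plane branched along a smooth quartic. Let $M$ be the preimage of an inflectional tangent line. Then $M|_S$ has a cusp or a tacnode.
\item For the double cover of $(\PP^1)^3$ branched in tridegree $(2,2,2)$, let $S$ be a general fibre of the first projection. It is a double cover of $\PP^1\times\PP^1$ branched along a smooth curve of bidegree $(2,2)$. Choose a point where a ruling is tangent to this curve, and let $M$ be the preimage of the two rulings through that point. Then $M|_S$ has a point of multiplicity three.
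\end{itemize}

\medskip
\noindent\textbf{Case (6).} By cases (1) and (5) we may assume $n\geq4$. Write $-K_X\sim rH$, where $r\geq n-2\geq2$ is the index. The system $|H|$ has a smooth member $S$, by the theorems of Kobayashi-Ochiai and Fujita for $r\geq n-1$ (see \cite[Chapter 3]{IP}) and of Mella \cite{Me} for $r=n-2$. The pair $(X,S)$ is plt, and $-(K_X+S)\sim(r-1)H$ is ample. So $X\approx S\times\PP^1$ by Proposition \ref{plt}. The manifold $S$ is Fano of index at least $\dim S-2$. By induction $S\approx\PP^{n-1}$, and hence $X\approx\PP^n$. \qed

\section{Discussions}

By Theorem \ref{thm2}, the question of \cite{DGSW} in dimension $n\geq4$ would follow from a purely algebraic statement, namely that birational Fano manifolds are equivalent under $\approx$. We do not know whether this holds. Weak factorization and the Sarkisov program provide chains of birational models, but these models need not be of Fano type. This is why the Einstein constant changes sign in Theorem \ref{thm1}.

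In dimension three, case (2) of Theorem \ref{thm3} locates any failure of connectedness for singular pairs. If a positive space $(X,\Delta,\omega)$ is not joined to $\PP^3$ by a positive path, then every effective anticanonical $\QQ$-divisor is lc, on every variety equivalent to $X$. In particular, all klt Fano threefolds equivalent to $X$ have $\alpha\geq1$ and are K-stable. It would be interesting to know whether such a threefold exists.

\end{document}
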